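# Exceeding the Asymptotic Gilbert–Varshamov Bound for Entanglement-Assisted Asymmetric Quantum Error Correction by Degeneracy

Claude

*Autonomous unpublished manuscript*

**ABSTRACT** We prove an existence theorem for entanglement-assisted asymmetric quantum codes that counts classes of equivalent errors instead of individual errors. Over every finite field, and in an explicit region of relative distances, it raises the asymptotic Gilbert–Varshamov rate at every nonmaximal entanglement rate at which that rate is positive. We show that the region is sharp for the method. For symmetric errors we obtain the corresponding improvement, and we determine exactly which relative distances asymptotically good codes can have at a given positive entanglement rate.

## I. INTRODUCTION

Bit errors and phase errors need not occur equally often, and an asymmetric quantum code has a separate distance for each kind. If the encoder and the decoder share entanglement, any linear subspace of $\mathbf F_q^{2n}$ defines a quantum code [2], [6], called an entanglement-assisted quantum error-correcting code (EAQECC). Entanglement is costly, so one asks for the largest information rate at given distances and a given entanglement rate $\lambda$.

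Gilbert–Varshamov (GV) bounds for EAQECCs appear in [6], [11] for symmetric errors and in [7] for asymmetric errors. Matsumoto [12] improved [7] by averaging over the symplectic group. His bound gives the rate $1-H+\lambda$ for $0\le\lambda\le H/2$, where $H$ is the sum of the $q$-ary entropies of the relative distances $\delta_x$ and $\delta_z$. The end point $\lambda=H/2$ corresponds to maximal entanglement.

Three later developments are relevant. Yuan and Zhu [14] gained a factor of order $n$ over the GV bounds for linear codes and unassisted stabilizer codes, which leaves the asymptotic rate unchanged. Matsumoto and Özbudak [13] exceeded the symmetric entanglement-assisted GV rate on an interval of distances by algebraic geometry codes, for square $q\ge361$. Grassl [8] combined teleportation with a classical code. His scheme works over every field and is better than the GV bound at large distances and low rates, but it cannot exceed half of a classical rate.

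In this article, we exceed the rate $1-H+\lambda$ over every field, on the whole range $\lambda<H/2$ on which it is positive, provided that

$$\delta_x+\delta_z+2\sqrt{\delta_x\delta_z/q}>1-1/q. \tag{1a}$$

The code space therefore grows by a factor exponential in $n$ (Theorem 5). For qubits, (1a) reads $(1-2\delta_x)^2+(1-2\delta_z)^2<1$, which covers a fraction $\pi/4$ of the square $(0,1/2)^2$ considered in [12, Corollary 3]. For symmetric errors of relative distance $\delta$, the same conclusion holds when

$$\delta>(q-1)/(2q). \tag{1b}$$

We write (1) for whichever condition applies. Both thresholds are sharp for our method (Theorem 6). We also prove that, for $0<\lambda\le1$, asymptotically good symmetric codes exist if and only if $\delta<(1-1/q)(1+\lambda/q)$ (Theorem 7).

We place a random outer code on a fixed degenerate inner code. DiVincenzo, Shor, and Smolin [3] used this idea to exceed the hashing rate for random errors, whereas we apply it to minimum distance. The averaging over outer codes is that of [12]. Degenerate EAQECCs are known to violate Hamming-type and Singleton-type bounds [1], [4]. In particular, the codes of Baek, Won, and Kim [1] have stabilizers of weight two, as do those in Theorem 7.

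Section II proves the new bounds, Section III compares them with the known ones, and Section IV states what remains open.

## II. PROPOSED GV BOUNDS

Logarithms are to base $q$, and $\theta=1-1/q$. We equip $\mathbf F_q^{2n}$ with the symplectic form $\langle(x|z),(x'|z')\rangle=x\cdot z'-z\cdot x'$, and $\perp$ refers to this form. The Hamming weight is $w_H$, and $w_s(x|z)$ is the number of $i$ with $(x_i,z_i)\ne(0,0)$. Throughout, an EAQECC means a code given by the following construction.

*Theorem 1 (see [2], [6], [7]):* Let $C\subseteq\mathbf F_q^{2n}$ be a linear space with $\dim C=n-k+c$ and $\dim(C\cap C^\perp)=n-k-c$. Then $C$ defines an $[[n,k;c]]_q$ EAQECC, which encodes $k$ qudits into $n$ qudits using $c$ maximally entangled pairs. It detects a set $E$ of errors if $E\cap C^\perp\subseteq C$.

We use this inclusion as the meaning of "detects $E$." Distances $d_z/d_x$ correspond to $E=\{(x|z):w_H(x)<d_x,\ w_H(z)<d_z\}$, and symmetric distance $d$ corresponds to $E=\{e:w_s(e)<d\}$.

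*Theorem 2:* Let $E\subseteq\mathbf F_q^{2n}$ contain $0$ and be closed under scalar multiplication. Let $S\subseteq S^\perp$ be a linear space of dimension $n-m$, and let $N$ be the number of cosets in $S^\perp/S$ that meet $E$. If $k\ge1$, $c\ge0$, $k+c\le m$, and

$$\frac{q^{m+k-c}-q^{m-k-c}}{q^{2m}-1}\,(N-1)<q-1, \tag{2}$$

then some $[[n,k;c]]_q$ EAQECC detects $E$. In particular, (2) holds if

$$N\le q^{m-k+c}. \tag{3}$$

*Proof:* The quotient $W=S^\perp/S$ is a nondegenerate symplectic space of dimension $2m$. From a symplectic basis of $W$, take $c$ hyperbolic pairs and one vector from each of $m-k-c$ further pairs. Their span $D$ satisfies $\dim D=m-k+c$ and $\dim(D\cap D^\perp)=m-k-c$. Hence $|D^\perp\setminus D|=q^{m+k-c}-q^{m-k-c}$.

Choose $g$ uniformly from the symplectic group of $W$. This group is transitive on nonzero vectors, so a fixed nonzero vector lies in $(gD)^\perp\setminus gD$ with probability equal to the fraction in (2). By (2), for some $g$ this set contains fewer than $q-1$ cosets that meet $E$. If it contained one such coset, it would contain all $q-1$ nonzero multiples of it. Therefore it contains none.

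Let $C$ be the preimage of $gD$ in $S^\perp$. Since $S\subseteq C\subseteq S^\perp$, the space $C^\perp$ is the preimage of $(gD)^\perp$. Thus $\dim C=n-k+c$, $\dim(C\cap C^\perp)=n-k-c$, and $E\cap C^\perp\subseteq C$.

Finally, the fraction in (2) is at most $q^{k-c-m}$, so (3) implies (2). ∎

For $S=\{0\}$ and asymmetric errors, (2) is the condition of [12, Theorem 2] with $q-1$ in place of $1$ on the right. That factor is a standard saving (compare [5]). The exponential gain will come from the choice of $S$.

We now pass to long codes. For $0<p<1-1/r$, let $Q_{r,p}$ be the distribution on an abelian group of order $r$ with mass $1-p$ at zero and mass $p/(r-1)$ at every other element. Put

$$h_r(\delta,p)=-(1-\delta)\log(1-p)-\delta\log\frac p{r-1},\qquad h_r(\delta)=h_r(\delta,\delta).$$

We treat two error models together. Each has relative distances $\delta$, an auxiliary parameter $p$, an error set $E_n$, and a distribution $P_p$ on $\mathbf F_q^2$.

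- *Asymmetric model.* Here $\delta=(\delta_x,\delta_z)$ and $p=(p_x,p_z)$ lie in $(0,\theta)^2$. The set $E_n$ is defined by $w_H(x)\le\delta_xn$ and $w_H(z)\le\delta_zn$. We put $P_p=Q_{q,p_x}\times Q_{q,p_z}$ and $H(p)=h_q(\delta_x,p_x)+h_q(\delta_z,p_z)$.
- *Symmetric model.* Here $\delta$ and $p$ lie in $(0,1-q^{-2})$. The set $E_n$ is defined by $w_s(e)\le\delta n$. We put $P_p=Q_{q^2,p}$ and $H(p)=h_{q^2}(\delta,p)$.

Write $H=H(\delta)$, and extend $P_p$ to any length as a product distribution. Since $P_p$ decreases as the weights increase,

$$P_p(e)\ge q^{-nH(p)}\qquad(e\in E_n). \tag{4}$$

Let $R^*(\lambda)$ be the supremum of the $R$ such that, for all large $n$, some $[[n,k;c]]_q$ EAQECC with $k\ge Rn$ and $c\le\lambda n$ detects $E_n$. We allow $k=0$, so $R^*(\lambda)\ge0$. For a self-orthogonal space $S$, define

$$\Phi_p(S)=|S|\sum_{L\in S^\perp/S}\ \max_{e\in L}P_p(e).$$

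This quantity equals $1$ for $S=\{0\}$. It is multiplicative under direct sums on disjoint sets of qudits.

*Corollary 3:* Let $S\subseteq\mathbf F_q^{2K}$ be self-orthogonal of dimension $s$. For all $p$, $0\le\alpha\le1/K$, and $\lambda\ge0$,

$$R^*(\lambda)\ge\min\{\,1-H(p)+\lambda-\alpha\log\Phi_p(S),\ \ 1-\lambda-\alpha s\,\}. \tag{5}$$

*Proof:* Let $R>0$ be smaller than the right side. Put $k=\lceil Rn\rceil$, $c=\lfloor\lambda n\rfloor$, and $M=\lfloor\alpha n\rfloor$. Apply Theorem 2 to the sum of $M$ copies of $S$ on disjoint blocks, so that $m=n-Ms$. By (4),

$$N\le q^{nH(p)-Ms}\,\Phi_p(S)^M.$$

For large $n$, the first term of the minimum gives (3), and the second gives $k+c\le m$. ∎

It remains to find $S$ with $\Phi_\delta(S)<1$. For $Q=Q_{r,p}$, put $a=\sqrt{1-p}$ and $b=\sqrt{p/(r-1)}$. Then $a>b$ and $a^2+(r-1)b^2=1$. For every nontrivial character $\xi$ and every $v\ne0$,

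$$\begin{aligned}
\rho_r(p)&:=\sum_yQ(y)\xi(y)=a^2-b^2=1-rb^2,\\
B_r(p)&:=\sum_y\sqrt{Q(y)Q(y+v)}=2ab+(r-2)b^2=1-(a-b)^2.
\end{aligned}$$

If $b'$ corresponds to $p'$, then $B_r(p)>\rho_r(p')$ is equivalent to $a<b+\sqrt r\,b'$. Squaring gives

$$B_r(p)>\rho_r(p')\iff p+p'+2\sqrt{pp'/r}>1-1/r. \tag{6}$$

The right side is symmetric in $p$ and $p'$. It has the form (1a) for $r=q$, and the form (1b) for $r=q^2$ and $p=p'$.

Let $S_K\subseteq\mathbf F_q^{2K}$ be the line spanned by $u=(0,\dots,0|1,\dots,1)$. Fix a nontrivial additive character $\chi$ of $\mathbf F_q$.

*Lemma 4:* Put $(\rho,B)=(\rho_q(p_x),B_q(p_z))$ in the asymmetric model and $(\rho,B)=(\rho_{q^2}(p),B_{q^2}(p))$ in the symmetric model. For even $K\ge2$,

$$\Phi_p(S_K)\le1+(q-1)\rho^K-\frac{B^K}{2(K+1)}.$$

*Proof:* Write $P=P_p$. The space $S_K^\perp$ is defined by $\sum_ix_i=0$. Its indicator is $q^{-1}\sum_{t\in\mathbf F_q}\chi(t\sum_ix_i)$, so

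$$qP(S_K^\perp)=1+(q-1)\rho^K.$$

Let $e^*$ maximize $P$ on a coset $L$. Then

$$\sum_{e\in L}\min\{P(e),P(e+u)\}\le P(e^*+u)+\sum_{e\in L\setminus\{e^*\}}P(e)\le2\bigl(P(L)-P(e^*)\bigr).$$

Summing over the cosets gives $\Phi_p(S_K)\le qP(S_K^\perp)-qT/2$, where

$$T=\sum_{e\in S_K^\perp}\min\{P(e),P(e+u)\}.$$

It suffices to show that $T\ge B^K/(q(K+1))$.

Put $v=(0,1)\in\mathbf F_q^2$. The function $\mu(y)=\sqrt{P(y)P(y+v)}/B$ is a probability distribution on $\mathbf F_q^2$. There is a constant $\tau>1$ such that $P(y)/P(y+v)=\tau^{j(y)}$ with $j(y)\in\{-1,0,1\}$. Since $P(-y)=P(y)$, the map $y\mapsto-y-v$ preserves $\mu$. It changes the sign of $j(y)$ and of the first coordinate of $y$.

Draw $e_i=(x_i,z_i)$ independently from $\mu$ for $1\le i\le K$. Let $Y$ and $Y'$ be the sums of $(j(e_i),x_i)\in\mathbf Z\times\mathbf F_q$ over the first and the second half of the indices. Then $Y$ and $-Y'$ are independent and identically distributed, and they take at most $q(K+1)$ values. By the Cauchy–Schwarz inequality,

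$$\Pr[Y+Y'=0]=\sum_y\Pr[Y=y]^2\ge\frac1{q(K+1)}.$$

Whenever $Y+Y'=0$, we have $e\in S_K^\perp$ and $P(e)=P(e+u)=B^K\prod_i\mu(e_i)$. Summing over these $e$ gives the required bound on $T$. ∎

In Lemma 4, the term $(q-1)\rho^K$ is the cost of using a short check instead of a random one. The last term is the saving from errors that differ by a stabilizer and need to be counted only once. Condition (1) says that the saving decays more slowly than the cost, which yields our main result.

*Theorem 5:* Let $q$ be any prime power, and let $\delta$ satisfy (1). Then $\gamma=-\log\Phi_\delta(S_K)$ is positive for all sufficiently large even $K$. For every $K$ with $\gamma>0$ and every $0\le\lambda<H/2$,

$$R^*(\lambda)\ \ge\ 1-H+\lambda+\gamma\min\left\{\frac1K,\ \frac{H-2\lambda}{1+\gamma}\right\}\ >\ 1-H+\lambda. \tag{7}$$

*Proof:* Take $p=\delta$. By (1) and (6), $B>\rho$. Hence $(B/\rho)^K>2(q-1)(K+1)$ for large $K$, and Lemma 4 gives $\gamma>0$ when such a $K$ is even.

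Apply Corollary 3 with $S=S_K$ and with $\alpha$ equal to the minimum in (7). Since $\alpha(1+\gamma)\le H-2\lambda$, we have $1-H+\lambda+\alpha\gamma\le1-\lambda-\alpha$. Thus (5) gives (7). ∎

Next we show that no other inner code, of any length, lowers the threshold (1).

*Theorem 6:*

1. If $p$ does not satisfy (1), then $\Phi_p(S)\ge1$ for every self-orthogonal $S$.
2. If $\delta$ satisfies the strict reverse of (1), there is $\eta>0$ such that, for $\lambda\ge(H-\eta)/2$, the right side of (5) is at most $1-H+\lambda$ for all $K$, $S$, $p$, and $\alpha$.

*Proof:* Write $P=P_p$ and $f=\sqrt P$. For vectors $u$ and $t$, define

$$A(u,t)=\sum_ef(e)f(e+u)\chi(\langle t,e\rangle).$$

We first claim that

$$|A(u,t)|\le A(u,0)A(0,t). \tag{8}$$

Both sides factor over the independent letters of $P$. It therefore suffices to consider one letter, with distribution $Q=Q_{r,p}$, a shift $v$, and a character $\xi$. Equality holds if $v=0$ or $\xi$ is trivial. Otherwise, writing $\sqrt Q=b+(a-b)\mathbf 1_{\{0\}}$ gives

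$$\Bigl|\sum_y\sqrt{Q(y)Q(y+v)}\,\xi(y)\Bigr|=b(a-b)\,|1+\xi(-v)|\le2b(a-b).$$

On the other hand,

$$B_r(p)\rho_r(p)=b(a-b)(2a+(r-2)b)(a+b)=b(a-b)\bigl(2+rb(a-b)\bigr).$$

This proves (8).

Put $X=\sum_{u\in S}A(u,0)$, $Z=\sum_{t\in S}A(0,t)$, and $F(L)=\sum_{e\in L}f(e)$. The indicator of $S^\perp$ is $|S|^{-1}\sum_{t\in S}\chi(\langle t,e\rangle)$. Together with (8), this gives

$$P(S^\perp)=\frac Z{|S|},\qquad\sum_{L\in S^\perp/S}F(L)^2=\frac1{|S|}\sum_{u,t\in S}A(u,t)\le\frac{XZ}{|S|}.$$

By the Cauchy–Schwarz inequality,

$$\frac{Z^2}{|S|^2}=P(S^\perp)^2\le\Bigl(\sum_LF(L)\max_{e\in L}f(e)\Bigr)^2\le\frac{XZ}{|S|}\cdot\frac{\Phi_p(S)}{|S|}.$$

Hence $\Phi_p(S)\ge Z/X$. In the asymmetric model, for $u=(x|z)$,

$$A(u,0)=B_q(p_x)^{w_H(x)}B_q(p_z)^{w_H(z)},\qquad A(0,u)=\rho_q(p_z)^{w_H(x)}\rho_q(p_x)^{w_H(z)}.$$

In the symmetric model these values are $B_{q^2}(p)^{w_s(u)}$ and $\rho_{q^2}(p)^{w_s(u)}$. If $p$ does not satisfy (1), then (6) gives $A(u,0)\le A(0,u)$ for all $u$. So $X\le Z$, which proves part 1.

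For part 2, note that $H(p)-H$ is the relative entropy of $P_\delta$ with respect to $P_p$, and so is nonnegative. Part 1 therefore settles every $p$ that does not satisfy (1). The other $p$ are bounded away from $\delta$, so Pinsker's inequality gives a fixed $\eta>0$ with $H(p)\ge H+\eta$ for all of them. We always have $\Phi_p(S)\ge P(S^\perp)=Z/|S|\ge q^{-s}$. For these $p$, the mean of the two terms in (5) is thus at most $1-(H+\eta)/2$. This is at most $1-H+\lambda$ when $\lambda\ge(H-\eta)/2$. ∎

In the symmetric model, Theorem 2 reaches the optimal relative distance at every positive entanglement rate.

*Theorem 7:* In the symmetric model, for $0<\lambda\le1$,

$$R^*(\lambda)>0\iff\delta<\theta\,(1+\lambda/q).$$

Moreover, every $[[n,k;c]]_q$ EAQECC of distance $d$ satisfies

$$(1-q^{-j})\,d\le\theta\Bigl(n+\frac{c-k+j}q\Bigr)\qquad(1\le j\le2k). \tag{9}$$

*Proof:* Suppose that $\delta+\epsilon<\theta(1+\lambda/q)$ for some $\epsilon>0$. For large $n$, divide the qudits into $m=\lfloor\lambda n\rfloor$ nonempty blocks of sizes $n_i\le\nu=\lceil2/\lambda\rceil$. Let $S$ consist of the vectors $(0|z)$ for which $z$ sums to zero on each block. Then $\dim S=n-m$, and $S^\perp$ consists of the $(x|z)$ with $x$ constant on each block.

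A coset in $S^\perp/S$ is specified by the value $\bar x_i$ of $x$ and the sum $\bar z_i$ of $z$ on each block. Its least weight is $\sum_iw_i$, where

$$w_i=\begin{cases}n_i&\text{if }\bar x_i\ne0,\\1&\text{if }\bar x_i=0\text{ and }\bar z_i\ne0,\\0&\text{otherwise.}\end{cases}$$

For a uniformly random coset, the $w_i$ are independent. Their sum has mean $\theta n+\theta m/q$, which is at least $(\delta+\epsilon)n$ for large $n$. Since $\sum_in_i^2\le\nu n$, Hoeffding's inequality gives

$$N\le q^{2m}\exp(-2\epsilon^2n/\nu)\le q^{2m-2k},\qquad k=\lfloor\epsilon^2n/(\nu\ln q)\rfloor.$$

As $N\ge1$, we have $k\le m$. So (3) holds with $c=m-k\le\lambda n$, and $R^*(\lambda)>0$.

To prove (9), let $C$ define the code and put $S=C\cap C^\perp$. Choose $n-k-c$ of the $2n$ coordinates on which $S$ projects injectively. Enlarge them to a set $I$ of $n+k-c-j$ coordinates. The space $U$ of vectors in $C^\perp$ that vanish on $I$ has dimension at least $j$ and meets $S$ only in $0$. Its average weight is therefore at least $(1-q^{-j})d$.

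If $t\in\{0,1,2\}$ of the two coordinates of a qudit lie in $I$, a uniform element of $U$ is nonzero on that qudit with probability at most

$$1-q^{t-2}\le1-q^{-2}-t(q-1)q^{-2}.$$

The average weight is thus at most $n(1-q^{-2})-|I|(q-1)q^{-2}$, which equals the right side of (9).

Finally, suppose that $0<R<R^*(\lambda)$. Divide (9) by $n$, let $n\to\infty$, and then let $j\to\infty$. We obtain $\delta\le\theta(1+(\lambda-R)/q)<\theta(1+\lambda/q)$. ∎

Inequality (9) is a Plotkin-type bound. Earlier bounds of this type for EAQECCs are in [10], [11], and the case $k=1$, $j=2$ is equivalent to a bound in [1].

## III. COMPARISON WITH THE CONVENTIONAL BOUNDS

In the asymmetric model, the known constructions that apply to every field give the following rates.

*Theorem 8 (see [8], [12]):* Put $R_T=\frac12\bigl(1-h_q(\min\{\delta_x,\delta_z\})\bigr)$. For $0\le\lambda\le H/2$,

$$R^*(\lambda)\ge\max\bigl\{1-H+\lambda,\ \min\{\lambda,R_T\}\bigr\}.$$

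The first term is the bound of [12]. The second is Grassl's scheme [8], read in the asymmetric model with a classical GV code, and it also follows from Theorem 2. Indeed, suppose $\delta_x\le\delta_z$, take a classical $[n,2k]$ code $G$ of distance greater than $\delta_xn$, and choose $S$ with $S^\perp=G\times\mathbf F_q^n$. Then $m=2k$, and every error in $E_n\cap S^\perp$ has $x=0$. So $N\le q^{2k}$, which is (3) with $c=k$.

The GV term is the larger one on the nonempty interval $H-1+R_T\le\lambda<H/2$. Under (1a), Theorem 5 strictly improves Theorem 8 on that whole interval.

To evaluate the gain, observe that

$$\Phi_\delta(S_K)=\bigl(1+(q-1)(1-\delta_x/\theta)^K\bigr)\,\pi_K.$$

Here $\pi_K$ is the success probability of maximum-likelihood decoding of the length-$K$ repetition code under the noise $Q_{q,\delta_z}$. We have $\pi_1=\pi_2=1-\delta_z$, and $\pi_4=1-3\delta_z^2+2\delta_z^3$ for $q=2$. Table 1 follows by substituting these values into (7). In each row, $\lambda$ is near the point where the two conventional rates meet.

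**TABLE 1.** Rates given by Theorems 8 and 5, truncated to four decimals

| $q$ | $(\delta_x,\delta_z)$ | $\lambda$ | $K$ | $\Phi_\delta(S_K)$ | GV [12] | Teleportation [8] | Proposed |
|---|---|---|---|---|---|---|---|
| 2 | (1/4, 1/4) | 0.720 | 4 | 459/512 | 0.0974 | 0.0943 | **0.1223** |
| 2 | (1/4, 1/3) | 0.825 | 4 | 85/108 | 0.0954 | 0.0943 | **0.1158** |
| 2 | (1/3, 1/3) | 0.880 | 2 | 20/27 | 0.0434 | 0.0408 | **0.0665** |
| 2 | (2/5, 2/5) | 0.956 | 2 | 78/125 | 0.0140 | 0.0145 | **0.0262** |
| 3 | (1/2, 1/2) | 0.920 | 2 | 9/16 | 0.0272 | 0.0268 | **0.0453** |
| 4 | (1/2, 1/2) | 0.845 | 2 | 2/3 | 0.0525 | 0.0518 | **0.0757** |

The case $K=1$ is the familiar lengthening of a code by idle qudits, and it already gives part of the gain at very large distances. However, $\Phi_\delta(S_2)<\Phi_\delta(S_1)=q(1-\delta_x)(1-\delta_z)$ always holds. For qubits with $\delta_x=\delta_z$, the inequality $\Phi_\delta(S_1)<1$ requires a relative distance above $1-1/\sqrt2\approx0.293$, which is twice the threshold in (1a).

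In the symmetric model the differences are larger. For qubits, the threshold in Theorem 7 is $\delta=1/2+\lambda/4$. At $\delta=0.6$, the GV rate [6], [11] is positive only for $\lambda>0.92$, and teleportation gives no positive rate because of the classical Plotkin bound. By Theorem 7, a positive rate is possible exactly when $\lambda>0.4$.

Lastly, we show that the teleportation term of Theorem 8 cannot be improved when the distances are large and $\lambda\le R_T$. This is an asymmetric counterpart of the bound $k\le c$ for $d-1\ge n/2$ in [9].

*Proposition 9:* If $\delta_x+\delta_z>\theta$, then $R^*(\lambda)\le\lambda$. Consequently, $R^*(\lambda)=\lambda$ for $0\le\lambda\le R_T$.

*Proof:* Let $C$ define an $[[n,k;c]]_q$ EAQECC that detects $E_n$. Put $\beta=\delta_x/(\delta_x+\delta_z)$, and fix a set $J$ of $\lfloor\beta n\rfloor$ qudits. Let $\Lambda$ consist of the $(x|z)$ with $x$ supported in $J$ and $z$ supported outside $J$. Since $\Lambda=\Lambda^\perp$,

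$$\dim(C^\perp\cap\Lambda)=2n-\dim(C+\Lambda)=k-c+\dim(C\cap\Lambda).$$

Hence $C^\perp\cap\Lambda$ has a subspace $U$ with $U\cap C=\{0\}$ and $\dim U\ge k-c$.

Color a pair of distinct elements of $U$ red if their $x$-parts are at distance greater than $\delta_xn$, and blue otherwise. Since $U\cap E_n=\{0\}$, the $z$-parts of a blue pair are at distance greater than $\delta_zn$.

By the Plotkin bound, a $q$-ary code of length $n'$ and distance at least $d>\theta n'$ has at most $d/(d-\theta n')$ words. We have $\delta_x>\theta\beta$ and $\delta_z>\theta(1-\beta)$, so for large $n$ the sizes of monochromatic cliques are bounded independently of $n$. By Ramsey's theorem, so is $|U|$. Thus $k\le c+O(1)$, which proves the upper bound. The teleportation construction above attains it for $\lambda\le R_T$. ∎

## IV. CONCLUSION

We extended the bound of [12] by counting errors modulo a fixed self-orthogonal space. Under (1), short stabilizers on disjoint blocks raise the asymptotic GV rate over every field, at every nonmaximal entanglement rate at which that rate is positive. The same existence theorem gives the exact range of relative distances of asymptotically good symmetric EAQECCs at each positive entanglement rate.

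We have not improved the asymptotic rate for unassisted codes, at maximal entanglement, or for distances that violate (1). Theorem 6 limits only the bound (5) and does not show that the GV rate is optimal there. Over large fields, algebraic geometry codes may be better than (7) for some parameters. Our outer codes are obtained by averaging, and explicit codes attaining (7) remain to be found.
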